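\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\def\EE{\mathcal{E}}
\def\UU{\mathcal{U}}
\def\II{\mathcal{I}}
\def\JJ{\mathcal{J}}
\def\Alg{\mathrm{Alg}}
\def\Ch{\mathrm{Ch}}
\def\Sg{\Sigma}
\def\ph{\varphi}
\def\uc{\underline{c}}
\def\tI{\tilde{I}}
\def\sq{\mathbin{\square}}
\def\lra{\longrightarrow}

\title[Comparison of coloured operads]{Comparison of coloured operads and rectification without admissibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the morphisms of coloured operads in a monoidal model category which induce Quillen equivalences on algebras. The morphism may change the colours, and the operads need not be $\Sg$-cofibrant. The criterion still yields an equivalence of homotopy theories when the algebras carry no model structure. The base category is subject to one condition, on the symmetric powers of an interval. This condition holds for chain complexes over any commutative ring and is superfluous for $\Sg$-cofibrant operads, but it cannot be dropped in general. The same method characterises the operads whose algebras carry a semi-model structure.
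\end{abstract}

A morphism of operads $\ph:P\to Q$ turns $Q$-algebras into $P$-algebras, and one often needs to know whether anything of homotopical interest is lost in doing so. When $P$ is a resolution of $Q$, this is the problem of rectifying homotopy $Q$-algebras. The Comparison Theorem of Berger and Moerdijk \cite[Theorem 4.1]{BM2} gives a sufficient condition. It says that in a left proper, cofibrantly generated monoidal model category $\EE$ with cofibrant unit, a weak equivalence between admissible, well-pointed, $\Sg$-cofibrant operads with the same colours induces a Quillen equivalence. Semi-model structures allow one to omit left properness and admissibility (Spitzweck \cite{Sp}, Fresse \cite{F}), and Carmona \cite{Ca} treats Dwyer--Kan equivalences, which may change the colours.

Necessary and sufficient conditions are known in two directions. For admissible operads with a fixed set of colours, and under technical assumptions on $\EE$, Pavlov and Scholbach \cite[Theorem 7.5]{PS} identify the relevant maps as the symmetric flat ones. These are essentially the maps inducing weak equivalences between free algebras on cofibrant objects. Barrero \cite{Bar} proves a result of this kind for orthogonal spaces. For varying colours, Caviglia and Guti\'errez \cite{CG} solve the problem for $\Sg$-cofibrant simplicial operads, extending a theorem of Dwyer and Kan \cite{DK}. Related questions for enriched $\infty$-operads are considered by Zetto \cite{Z}.

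The purpose of this paper is to give one criterion for arbitrary morphisms between arbitrary coloured operads. Call $\ph$ \emph{strongly fully faithful} if it induces weak equivalences between free algebras on cofibrant objects. Our Comparison Theorem (Theorem \ref{comparison}) states that these morphisms give an equivalence of homotopy theories
\[(P\text{-algebras})\sim(Q\text{-algebras})\]
whenever restriction along $\ph$ reflects weak equivalences. Neither operad has to be admissible. This matters in positive characteristic, where even commutative algebras have no transferred model structure, although their homotopy category is of interest (cf. Flynn-Connolly \cite{FC}). If both categories of algebras have semi-model structures, the two conditions are also necessary. In the usual base categories, the second condition involves only the unary operations of $Q$ (Proposition \ref{dense}).

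For $\Sg$-cofibrant operads the theorem holds in every cofibrantly generated monoidal model category. For other operads we require $\EE$ to have a \emph{sound interval}. This is a fragment of the symmetric h-monoidality of \cite{PS}: it concerns a single cofibration, and imposes no acyclicity. Unlike symmetric h-monoidality, it holds for chain complexes over every commutative ring. The main step in the proof expresses the underlying object of a cell attachment as the homotopy colimit of a bar construction. Bar constructions were used in this way for commutative ring spectra in \cite[VII.3]{EKMM} and for $E_\infty$-algebras by Mandell \cite{Ma}. The same step shows, for a large class of base categories, that an operad has a semi-model category of algebras if and only if its free algebra functor preserves weak equivalences between cofibrant objects (Theorem \ref{admissible}).

In Section \ref{rect} we make the criterion explicit for simplicial sets and chain complexes. In Section \ref{sharp} we ask whether it could hold with no hypotheses at all, and show that it cannot. For simplicial and for additive base categories, under mild assumptions, soundness is exactly what is needed to pass from free algebras to cellular ones (Theorem \ref{optimal}). Without it, rectification can fail for a strongly fully faithful weak equivalence of admissible operads, even when every object of $\EE$ is fibrant and cofibrant. Without semi-model structures, the criterion ceases to be necessary. We do not obtain an exact criterion in this last situation.

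\section{Definitions and first examples}

Throughout, $\EE$ is a cofibrantly generated closed symmetric monoidal model category in the sense of \cite{Hov}. Its unit $I$ need not be cofibrant. We write $\EE_\infty$ for the $\infty$-category obtained by inverting the weak equivalences. A cocone in $\EE$ is a \emph{homotopy colimit} if it becomes a colimit in $\EE_\infty$. Homotopy colimits are invariant under weak equivalence and commute with one another. Within the cofibrant objects, pushouts along cofibrations and transfinite composites of cofibrations are homotopy colimits; see \cite[Chapter 7]{Ci}. For a set $C$, all homotopical notions in $\EE^C$ are defined colour by colour.

\subsection{Operads and their morphisms}
Operads are symmetric and coloured, as in \cite{BM2}. Let $P$ have set of colours $C$. We write $\Alg(P)$ for its category of algebras, $U:\Alg(P)\to\EE^C$ for the forgetful functor, and $F_P$ for the left adjoint of $U$. The functor $U$ preserves filtered colimits. For a sequence of colours $\uc=(c_1,\dots,c_n)$, let $\Sg_{\uc}\subseteq\Sg_n$ be its stabiliser. The operad is \emph{$\Sg$-cofibrant} if every $P(\uc;c)$ is cofibrant in the projective model structure on $\EE^{\Sg_{\uc}}$.

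Let $Q$ have set of colours $D$. A morphism $\ph:P\to Q$ consists of a function $\ph:C\to D$ and compatible maps $P(\uc;c)\to Q(\ph\uc;\ph c)$. It induces an adjunction
\[\ph_!:\Alg(P)\rightleftarrows\Alg(Q):\ph^*,\qquad(\ph^*B)(c)=B(\ph c).\]
For $X\in\EE^C$, put $(\ph_!X)(d)=\coprod_{\ph c=d}X(c)$, so that $\ph_!F_P(X)=F_Q(\ph_!X)$. In colour $c$, the unit $F_P(X)\to\ph^*F_Q(\ph_!X)$ is the coproduct of the maps
\begin{equation}\label{free}
P(\uc;c)\otimes_{\Sg_{\uc}}\bigotimes_iX(c_i)\lra Q(\ph\uc;\ph c)\otimes_{\Sg_{\uc}}\bigotimes_iX(c_i),
\end{equation}
where $\uc$ runs over finite sequences up to permutation. We call $\ph$ \emph{strongly fully faithful} if this unit is a weak equivalence for every cofibrant $X$.

The unary operations of $Q$ form an $\EE$-category $Q_1$. We call $\ph$ \emph{dense} if a map of $\EE$-valued diagrams on $Q_1$ is a weak equivalence as soon as it is one at every object $\ph c$. For instance, $\ph$ is dense if it is surjective on colours.

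\subsection{Admissibility}
Weak equivalences and fibrations of algebras are those of the underlying objects. Cofibrations are the maps with the left lifting property against trivial fibrations. The operad is \emph{admissible} if these classes form a model structure. It is \emph{semi-admissible} if they form a semi-model structure, meaning that the lifting and functorial factorisation axioms are imposed only on maps with cofibrant domain. Homotopy categories, derived adjunctions and Quillen equivalences are then available as usual \cite{Sp}, \cite[12.1]{F}. If $I$ is cofibrant, every $\Sg$-cofibrant operad is semi-admissible \cite{Sp,F,WY}.

For arbitrary operads, we call $\ph^*$ a \emph{homotopy equivalence} if there is a functor $L:\Alg(P)\to\Alg(Q)$ preserving weak equivalences such that $L\ph^*$ and $\ph^*L$ are joined to the identities by zigzags of natural weak equivalences. In that case $\ph^*$ induces an equivalence between the localisations at the weak equivalences, both as $\infty$-categories and as ordinary categories.

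\subsection{Sound intervals}
Let $\UU$ be a set of cofibrations between cofibrant objects of $\EE$. Write $\sq$ for the pushout-product, and let $\UU^\Sg$ be the class of maps
\[K\otimes_{\Sg_k}u^{\square k},\qquad u\in\UU,\quad k\geq1,\quad K\in\EE^{\Sg_k}.\]
We call $\UU$ \emph{sound} if
\begin{itemize}
\item[(S1)] every pushout along a map in $\UU^\Sg$ is a homotopy pushout;
\item[(S2)] every transfinite composite of pushouts of maps in $\UU^\Sg$ is a homotopy colimit.
\end{itemize}
By an \emph{interval} we mean a cylinder object
\[\tI\sqcup\tI\overset{\partial}{\rightarrowtail}H\overset{\sim}{\lra}\tI\]
on a cofibrant replacement $\tI\to I$ of the unit. No further structure on $H$ is required. The interval is \emph{sound} if $\{\partial\}$ is.

\subsection{Examples}\label{examples}
Recall from Batanin--Berger \cite[\S1]{BB} that $X\to Y$ is an \emph{h-cofibration} if the pushout functor $X/\EE\to Y/\EE$ preserves weak equivalences. These maps are closed under composition, pushout and retract. In a left proper category, pushouts along them are homotopy pushouts. Further, (S2) is automatic if weak equivalences are closed under filtered colimits.

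\subsubsection{}If $\EE$ is symmetric h-monoidal \cite{PS}, then $\EE$ is left proper and $\UU^\Sg$ consists of h-cofibrations for every $\UU$. So every $\UU$ is sound if weak equivalences are closed under filtered colimits.

\subsubsection{}Let $\Ch(R)$ be the category of unbounded complexes over a commutative ring, with the projective model structure. Cofibrations are split in each degree, so $\UU^\Sg$ consists of monomorphisms, and every $\UU$ is sound. By contrast, $\Ch(R)$ is symmetric h-monoidal only if $R$ contains $\mathbb{Q}$ \cite[\S2]{PS}.

\subsubsection{}\label{simplicial}Call $\EE$ \emph{simplicial} if it receives a strong symmetric monoidal left Quillen functor from simplicial sets. Let $\UU$ consist of the images of the inclusions $\partial\Delta^n\to\Delta^n$, which include an interval. Attaching one orbit of nondegenerate simplices at a time shows that $K\otimes_{\Sg_k}u^{\square k}$ is a finite composite of pushouts of maps
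\[K_G\otimes(\partial\Delta^m\to\Delta^m),\qquad G\subseteq\Sg_k,\]
where $K_G$ denotes coinvariants. Hence $\UU$ is sound if all objects of $\EE$ are cofibrant. It is also sound if $\EE$ is h-monoidal in the sense of \cite{BB} and weak equivalences are closed under filtered colimits.

\subsubsection{}In compactly generated weak Hausdorff spaces, $[0,1]$ is sound, because the maps in $\{\partial\}^\Sg$ are Hurewicz cofibrations.

\section{Free extensions and model structures on algebras}

Let $A$ be a $P$-algebra, $u:X\to Y$ a map in $\EE^C$, and $\alpha:X\to UA$ an attaching map. The \emph{free extension} $A[u]$ is the pushout $A\sqcup_{F_P(X)}F_P(Y)$.

\subsection{The filtration of a free extension}\label{filtration}
The \emph{enveloping operad} $P_A$ is the operad whose algebras are the $P$-algebras under $A$. It depends functorially on $A$ and commutes with filtered colimits in $A$. One has $P_A(;c)=A(c)$, and $P_A=P$ if $A$ is initial. We use the following standard filtration; see \cite[\S12]{EM}, \cite[Proposition 7.32]{Ha} and \cite[\S5]{PS}.

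The object $UA[u]$ is the colimit of a sequence
\[UA=M_0(A)\lra M_1(A)\lra M_2(A)\lra\cdots\]
in which $M_{k-1}(A)\to M_k(A)$ is a pushout of the map $L_k(A)$ with components
\begin{equation}\label{layer}
L_k(A)(c)=\Big(\coprod_{\uc\in C^k}P_A(\uc;c)\otimes\big(u(c_1)\sq\cdots\sq u(c_k)\big)\Big)_{\Sg_k}.
\end{equation}
For fixed $u$, these pushout squares are natural in the pair $(A,\alpha)$. The map $L_k(A)$ itself is a functor of $A$ alone, a point which will be essential. More generally, $P_A(\underline d;c)\to P_{A[u]}(\underline d;c)$ has a $\Sg_{\underline d}$-equivariant filtration of the same form, with $P_A(\underline d,\uc;c)$ in place of $P_A(\uc;c)$.

\subsection{Cellular algebras}
Fix a set $\UU$ of cofibrations between cofibrant objects of $\EE$. A \emph{$\UU$-cell} is a cofibration between cofibrant objects of $\EE^C$ of the form $Z\otimes u$, with $Z\in\EE^C$ and $u\in\UU$. A $P$-algebra $A$ is \emph{$\UU$-cellular of length $\lambda$} if it is the last term of a continuous sequence
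\[F_P(Z)=A_0\lra A_1\lra\cdots\lra A_\lambda=A,\]
where $Z$ is cofibrant and each $A_\xi\to A_{\xi+1}$ is a free extension by a $\UU$-cell. In that case $A\sqcup F_P(Z')$ is $\UU$-cellular of the same length for every cofibrant $Z'$. So is $\ph_!A$, for every morphism $\ph:P\to Q$.

\begin{lem}\label{regular}
Let $A$ be a $P$-algebra. Assume that $\UU$ is sound, or that $P$ is $\Sg$-cofibrant and $A$ is $\UU$-cellular.

(i) For a free extension of $A$ by a $\UU$-cell, the pushouts and the sequential colimit of \ref{filtration} are homotopy colimits.

(ii) The functor $U$ sends any transfinite composite of free extensions by $\UU$-cells, starting at $A$, to a homotopy colimit.
\end{lem}

\begin{proof}
For the cell $Z\otimes u$, the map (\ref{layer}) is $K\otimes_{\Sg_k}u^{\square k}$, where
\[K=\coprod_{\uc\in C^k}P_A(\uc;c)\otimes Z(c_1)\otimes\cdots\otimes Z(c_k).\]
If $\UU$ is sound, this gives (i). For (ii), refine each free extension by its filtration and apply (S2). At limit ordinals, the original sequence is cofinal in the refined one.

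Now let $P$ be $\Sg$-cofibrant. Suppose that $K$ is cofibrant in $\EE^{G\times G'}$, and that $v$ is a $G'$-map which is a cofibration between cofibrant objects in $\EE$. Then $K\otimes_{G'}v$ is a cofibration between cofibrant objects in $\EE^G$ \cite[2.5]{BM1}. By the last assertion of \ref{filtration}, if $P_A$ is $\Sg$-cofibrant and $u$ is a cofibration between cofibrant objects, then $P_A\to P_{A[u]}$ is a cofibration of collections. Induction, beginning with the extension of the initial algebra by $\emptyset\to Z$, shows that $P_A$ is $\Sg$-cofibrant for all cellular $A$. Thus all objects in (i) and (ii) are cofibrant, and the maps $L_k(A)$ and the transition maps are cofibrations.
\end{proof}

For maps of algebras $A\leftarrow R\to S$, let $B_\bullet(A,R,S)$ be the bar construction with respect to the coproduct:
\[B_n(A,R,S)=A\sqcup R^{\sqcup n}\sqcup S.\]
The outer faces use the two given maps, the inner faces are codiagonals, and the degeneracies are inclusions of summands. This simplicial object is augmented over $A\sqcup_RS$.

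\begin{prop}\label{bar}
Under the hypotheses of Lemma \ref{regular}, let $A[u]$ be a free extension by a $\UU$-cell $u:X\to Y$. Then the augmentation exhibits $UA[u]$ as the homotopy colimit of $UB_\bullet(A,F_PX,F_PY)$, that is, of
\[[n]\longmapsto U\big(A\sqcup F_P(X^{\sqcup n}\sqcup Y)\big).\]
\end{prop}

\begin{proof}
Put $B_\bullet=B_\bullet(A,F_PX,F_PX)$. The last summand gives maps $X\to UB_n$ which are compatible with the simplicial operators and with $\alpha$. The augmented object in the statement is $B_\bullet[u]\to A[u]$. Lemma \ref{regular} applies to each $B_n$, since $B_n$ is cellular whenever $A$ is.

The augmented object $B_\bullet\to A$ has extra degeneracies, namely the inclusions which omit the last summand. Therefore every functor $\Alg(P)\to\EE^C$ sends it to a homotopy colimit \cite[Lemma 6.1.3.16]{L}. This applies to $M_0=U$, and to the domain and codomain of each $L_k$. It does not apply directly to $M_k$, because the extra degeneracies do not respect the maps from $X$.

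However, $M_k(B_\bullet)\to M_k(A)$ is the pushout of three augmented simplicial objects: $M_{k-1}(B_\bullet)\to M_{k-1}(A)$, and the domain and codomain of $L_k(B_\bullet)\to L_k(A)$. By Lemma \ref{regular}(i), this is a homotopy pushout in each degree, including the augmentation. Since homotopy colimits commute, induction on $k$ shows that $M_k(B_\bullet)\to M_k(A)$ is a homotopy colimit for all $k$. The colimit over $k$ is again a homotopy colimit in each degree, and the result follows.
\end{proof}

As a first consequence, admissibility can be tested on coproducts with free algebras. The next theorem applies to $\Ch(R)$ for every $R$.

\begin{thm}\label{admissible}
Let $\EE$ be combinatorial, with generating cofibrations $\II$ and generating trivial cofibrations $\JJ$ having cofibrant domains. Assume that $\II\cup\JJ$ is sound, and let $P$ be any coloured operad.

(i) $P$ is semi-admissible if and only if $F_P$ preserves weak equivalences between cofibrant objects.

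(ii) $P$ is admissible if and only if $A\sqcup F_P(-)$ preserves weak equivalences between cofibrant objects for every $P$-algebra $A$.
\end{thm}

\begin{proof}
Let $j$ be a trivial cofibration between cofibrant objects of $\EE^C$. Then $F_P(j)$ and $A\sqcup F_P(j)$ have the left lifting property against fibrations, and $F_P(j)$ has cofibrant domain. So the conditions are necessary, by the retract argument and Brown's lemma.

For sufficiency, call $A$ \emph{stable} if $A\sqcup F_P(-)$ preserves weak equivalences between cofibrant objects. We take as cells the maps of $\II\cup\JJ$ placed in a single colour. If $A$ is stable, so is any free extension $A[u]$ by a cell. Indeed, by Proposition \ref{bar}, the object underlying $A[u]\sqcup F_P(Z)$ is naturally the homotopy colimit of the objects underlying $A\sqcup F_P(Z\sqcup X^{\sqcup n}\sqcup Y)$. Stability passes to transfinite composites of such extensions by Lemma \ref{regular}(ii), and it passes to retracts. The hypothesis in (i) says that the initial algebra is stable, so it implies that all cofibrant algebras are stable. The hypothesis in (ii) says that all algebras are stable.

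If $A$ is stable and $j:X\to Y$ is a cell from $\JJ$, then
\[B_\bullet(A,F_PX,F_PX)\lra B_\bullet(A,F_PX,F_PY)\]
is a weak equivalence in each degree. Taking homotopy colimits of underlying objects shows that $A\to A[j]$ is a weak equivalence. By Lemma \ref{regular}(ii), the same holds for transfinite composites of such extensions, starting at a cofibrant algebra in case (i) and at any algebra in case (ii). The small object argument in the locally presentable category $\Alg(P)$ now supplies the factorisations, and the retract argument supplies the remaining lifting axiom, as in \cite[Lemma 2.3]{SS}.
\end{proof}

\section{The cellular resolution}

We need resolutions of algebras which exist without a model structure, and which use no cells other than cylinders.

\begin{thm}\label{resolution}
Let $(H,\partial)$ be an interval. Assume that it is sound, or that $P$ is $\Sg$-cofibrant. Then there is an endofunctor $\Gamma$ of $\Alg(P)$, with values in $\{\partial\}$-cellular algebras, and a natural weak equivalence $\Gamma B\to B$.
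\end{thm}

\begin{proof}
Choose a functorial cofibrant replacement in $\EE^C$, and let $Z\to UB$ be its value at $UB$. We construct a sequence of algebras
\[F_P(Z)=A_0\overset{\iota_0}{\lra}A_1\overset{\iota_1}{\lra}\cdots\]
over $B$. Suppose that $A_m\to B$ is given. Let $Z_m\to UA_m$ be the cofibrant replacement, and $Z_m\to Z$ the induced map. There are two maps
\begin{align*}
a_0&:Z_m\otimes\tI\lra Z_m\lra UA_m,\\
a_1&:Z_m\otimes\tI\lra Z_m\lra Z\lra UA_0\lra UA_m.
\end{align*}
They have the same composite with $UA_m\to UB$, and $a_0$ is a weak equivalence by the unit axiom. Let $A_{m+1}$ be the free extension of $A_m$ by $Z_m\otimes\partial$, attached along $(a_0,a_1)$. Extend the map to $B$ by the constant homotopy $Z_m\otimes H\to Z_m\otimes\tI\to UB$. Put $\Gamma B=\varinjlim A_m$. All of this is functorial in $B$.

Consider the sequence $UA_m$ in the slice $\infty$-category $\EE_\infty^C/UB$. There $Z$ is a terminal object, $a_0$ is invertible, and $\iota_ma_0$ is homotopic to $\iota_ma_1$. Since $a_1$ factors through $Z$, each $\iota_m$ factors up to homotopy through the terminal object. We may thus interleave the sequence with copies of the terminal object, and by cofinality its colimit is terminal. Colimits in the slice are computed in $\EE_\infty^C$, where the colimit is $U\Gamma B$ by Lemma \ref{regular}(ii). Hence $\Gamma B\to B$ is a weak equivalence.
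\end{proof}

\section{The comparison theorem}

Let $\ph:P\to Q$ be a morphism of coloured operads. We first extend strong full faithfulness from free algebras to cellular ones.

\begin{prop}\label{unit}
Assume that $\UU$ is sound, or that $P$ and $Q$ are $\Sg$-cofibrant. If $\ph$ is strongly fully faithful, then the unit $\eta_A:A\to\ph^*\ph_!A$ is a weak equivalence for every $\UU$-cellular $A$.
\end{prop}

\begin{proof}
We treat all cellular algebras of a given length at once, by transfinite induction. Length zero is the hypothesis on $\ph$. On underlying objects $\ph^*$ is evaluation at the colours $\ph c$, so it preserves their homotopy colimits.

Let $A$ have length $\lambda$, and let $A[u]$ be a free extension by a $\UU$-cell $u:X\to Y$. The functor $\ph_!$ preserves colimits. It therefore carries the augmented bar construction for $A[u]$ to the one for the free extension $(\ph_!A)[\ph_!u]$. Applying Proposition \ref{bar} to both, we find that the map underlying $\eta_{A[u]}$ is the homotopy colimit of the maps underlying the units at
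\[A\sqcup F_P(X^{\sqcup n}\sqcup Y),\qquad n\geq0.\]
These algebras are cellular of length $\lambda$, so their units are weak equivalences by induction. At a limit ordinal, apply Lemma \ref{regular}(ii) to the sequences $A_\xi$ and $\ph_!A_\xi$.
\end{proof}

\begin{thm}\label{comparison}
Let $\ph:P\to Q$ be a morphism of coloured operads in $\EE$. Assume that $\EE$ has a sound interval, or that $P$ and $Q$ are $\Sg$-cofibrant. Each of the following conditions implies the next:
\begin{itemize}
\item[(i)] $\ph$ is strongly fully faithful, and $\ph^*$ reflects weak equivalences;
\item[(ii)] $\ph^*$ is a homotopy equivalence;
\item[(iii)] $\ph^*$ induces an equivalence of homotopy categories.
\end{itemize}
If $P$ and $Q$ are semi-admissible, the three conditions are equivalent, and they hold if and only if $(\ph_!,\ph^*)$ is a Quillen equivalence.
\end{thm}

\begin{proof}
Assume (i). Choose an interval, sound in the first case, and let $\Gamma$ be the resolution of $P$-algebras from Theorem \ref{resolution}. Put $L=\ph_!\Gamma$. By Proposition \ref{unit} there are natural weak equivalences
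\[A\longleftarrow\Gamma A\lra\ph^*LA.\]
So $\ph^*L$ preserves weak equivalences. As $\ph^*$ reflects them, $L$ preserves them too. For a $Q$-algebra $B$, let $\epsilon:L\ph^*B\to B$ be the adjoint of the weak equivalence $\Gamma\ph^*B\to\ph^*B$. That weak equivalence factors as
\[\Gamma\ph^*B\overset{\eta}{\lra}\ph^*L\ph^*B\overset{\ph^*\epsilon}{\lra}\ph^*B.\]
Hence $\ph^*\epsilon$ is a weak equivalence, and so is $\epsilon$. This proves (ii), which implies (iii).

Now let $P$ and $Q$ be semi-admissible. The functor $\ph^*$ preserves fibrations and all weak equivalences. It is therefore a right Quillen functor which computes its own derived functor, and (iii) says that $(\ph_!,\ph^*)$ is a Quillen equivalence. Assume this. A map of algebras which is invertible in the homotopy category is a weak equivalence, as one sees by applying $U$. It follows that $\ph^*$ reflects weak equivalences. For cofibrant $X$, the algebra $F_P(X)$ is cofibrant, and the unit at $F_P(X)$ represents the derived unit. So it is a weak equivalence, and (i) holds.
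\end{proof}

The second half of (i) can be read off from unary operations. Say that $\EE$ has \emph{conservative sums} if a coproduct of two maps is a weak equivalence exactly when both maps are. This holds for spaces, simplicial sets and chain complexes.

\begin{prop}\label{dense}
If $\ph$ is dense, then $\ph^*$ reflects weak equivalences. The converse holds if $\EE$ has conservative sums.
\end{prop}

\begin{proof}
The first assertion holds because every $Q$-algebra is a $Q_1$-diagram. For the converse, let $M$ be a $Q_1$-diagram and $*$ the terminal object of $\EE$. Put
\[M^\sharp(d)=Q(;d)\sqcup M(d)\sqcup{*},\]
and give the three summands weights $0$, $1$ and $2$. The object
\[Q(d_1,\dots,d_n;d)\otimes M^\sharp(d_1)\otimes\cdots\otimes M^\sharp(d_n)\]
is a coproduct of summands, each having a total weight. We map it to $M^\sharp(d)$ as follows. In weight $0$, we compose operations to land in $Q(;d)$. In weight $1$, we insert the $n-1$ nullary operations and let the resulting unary operation act on $M$. In weight at least $2$, we use the unique map to $*$. The algebra axioms hold in weights $0$ and $1$ by the axioms for $Q$ and $M$, and in higher weights because $*$ is terminal.

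A map of diagrams $f$ thus gives a map of $Q$-algebras $f^\sharp=\mathrm{id}\sqcup f\sqcup\mathrm{id}$. Since sums are conservative, $f^\sharp(d)$ is a weak equivalence if and only if $f(d)$ is. Hence $\ph$ is dense if $\ph^*$ reflects weak equivalences.
\end{proof}

\begin{cor}\label{morita}
Let $\EE$ have cofibrant unit and conservative sums. A morphism $\ph$ between $\Sg$-cofibrant operads induces a Quillen equivalence if and only if it is dense and all the maps $P(\uc;c)\to Q(\ph\uc;\ph c)$ are weak equivalences. Conservative sums are not needed for sufficiency.
\end{cor}

\begin{proof}
Both $P(\uc;c)$ and $Q(\ph\uc;\ph c)$ are cofibrant in $\EE^{\Sg_{\uc}}$. If the maps between them are weak equivalences and $X$ is cofibrant, then Brown's lemma shows that the maps (\ref{free}) are weak equivalences between cofibrant objects. So is their coproduct, and $\ph$ is strongly fully faithful.

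Conversely, given $\uc$, let $X(c')$ be a coproduct of copies of $I$ indexed by $\{i:c_i=c'\}$. Then $P(\uc;c)\to Q(\ph\uc;\ph c)$ is a summand of (\ref{free}). It is therefore a weak equivalence if $\ph$ is strongly fully faithful. Now apply Theorem \ref{comparison} and Proposition \ref{dense}.
\end{proof}

\section{Rectification in simplicial sets and chain complexes}\label{rect}

A \emph{Young subgroup} of $\Sg_{\uc}$ is the group $G$ of permutations preserving each block of a partition of $\{1,\dots,n\}$, where $\uc$ is constant on each block. Thus $G$ is a product of symmetric groups. A \emph{sign character} of $G$ is the product of the sign characters of some, possibly none, of these factors.

All coloured operads in simplicial sets are admissible \cite[Theorem 2.1]{BM2}. The next result removes $\Sg$-cofibrancy from the theorem of \cite{CG}.

\begin{cor}
A morphism $\ph:P\to Q$ of simplicial coloured operads induces a Quillen equivalence if and only if the following two conditions hold:

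(i) $P(\uc;c)/G\to Q(\ph\uc;\ph c)/G$ is a weak equivalence for all $\uc$, $c$ and all Young subgroups $G\subseteq\Sg_{\uc}$;

(ii) in the category $\pi_0Q_1$, every object is a retract of some $\ph c$.
\end{cor}

\begin{proof}
If $X$ is discrete, the stabilisers of the points of $\prod_iX(c_i)$ are Young subgroups, and every Young subgroup occurs for some $X$. So (i) says that the maps (\ref{free}) are weak equivalences for all discrete $X$. For general $X$, the map (\ref{free}) is the diagonal of the corresponding maps for the families of sets $X_m$. Thus (i) is equivalent to strong full faithfulness.

Condition (ii) implies density, since isomorphisms in the homotopy category are closed under retracts. Conversely, given $d$, let $M\subseteq Q_1(d,-)$ consist of the components which factor in $\pi_0Q_1$ through some $\ph c$. This subdiagram agrees with $Q_1(d,-)$ at each $\ph c$. If $\ph$ is dense, $M(d)$ must contain the identity of $d$, which gives (ii).
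\end{proof}

\begin{prop}\label{dg}
Let $\ph:P\to Q$ be a morphism of coloured operads in $\Ch(R)$.

(i) $\ph$ is strongly fully faithful if and only if
\[P(\uc;c)\otimes_{R[G]}\chi\lra Q(\ph\uc;\ph c)\otimes_{R[G]}\chi\]
is a quasi-isomorphism for all $\uc$, $c$, all Young subgroups $G\subseteq\Sg_{\uc}$ and all sign characters $\chi$.

(ii) $\ph$ is dense if and only if, in the derived category of $Q_1$-diagrams, each $Q_1(d,-)$ lies in the thick subcategory generated by the $Q_1(\ph c,-)$.
\end{prop}

\begin{proof}
Suppose that $X$ has a homogeneous basis and zero differential. Then (\ref{free}) is a sum of shifts of the maps in (i), with signs arising from basis elements of odd degree. Each map in (i) occurs for some such $X$.

Any cofibrant $X$ is a retract of a complex $X'$ having an exhaustive filtration $0=X'_{-1}\subseteq X'_0\subseteq\cdots$ whose quotients are of the preceding kind. This filtration splits in each degree. It therefore induces exhaustive, bounded below filtrations on both sides of (\ref{free}), and the associated graded map is (\ref{free}) for $\mathrm{gr}\,X'$. This proves (i).

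Taking cones, we see that $\ph$ is dense if and only if the compact objects $Q_1(\ph c,-)$ generate the derived category. The thick subcategory generated by a set of compact generators contains all compact objects \cite[\S5]{K}, and the $Q_1(d,-)$ are compact generators. This gives (ii).
\end{proof}

Hence the conditions of Proposition \ref{dg} imply that $\ph^*$ is a homotopy equivalence, for arbitrary operads over an arbitrary commutative ring. For operads with zero differential, we can also decide when individual homotopy algebras can be rectified.

\begin{cor}
Let $Q$ be a coloured operad in $\Ch(R)$ with zero differential. Let $\ph:P\to Q$ be a quasi-isomorphism which is the identity on colours, with $P$ being $\Sg$-cofibrant. The following are equivalent:

(i) every $P$-algebra is weakly equivalent to $\ph^*B$ for some $Q$-algebra $B$;

(ii) $\mathrm{Tor}_i^{R[G]}(Q(\uc;c),\chi)=0$ for all $i>0$, all $\uc$, $c$, all Young subgroups $G\subseteq\Sg_{\uc}$ and all sign characters $\chi$;

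(iii) $Q$ is semi-admissible and $(\ph_!,\ph^*)$ is a Quillen equivalence.
\end{cor}

\begin{proof}
The complex $P(\uc;c)$ is a cofibrant resolution of $Q(\uc;c)$ over $R[G]$. So on homology, the map in Proposition \ref{dg}(i) is the projection of $\bigoplus_{i\geq0}\mathrm{Tor}_i$ onto $\mathrm{Tor}_0$. Thus (ii) implies that $\ph$ is strongly fully faithful. Then $F_Q$, like $F_P$, preserves weak equivalences between cofibrant objects, and (iii) follows from Theorems \ref{admissible} and \ref{comparison}. Clearly (iii) implies (i).

Assume (i), and let $X$ be free with zero differential. Since $F_P(X)$ is cofibrant and all algebras are fibrant, there is a weak equivalence $F_P(X)\to\ph^*B$ for some $B$. It factors through $\ph^*F_Q(X)$. Hence the projections above are injective, which is (ii).
\end{proof}

\section{Necessity of the hypotheses}\label{sharp}

We begin with a converse to Proposition \ref{unit}.

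\begin{thm}\label{optimal}
Let $\EE$ be left proper, with weak equivalences closed under finite coproducts and filtered colimits. Suppose either that $\EE$ is additive and $\UU$ is arbitrary, or that $\EE$ is simplicial and $\UU$ is as in \ref{simplicial}. The following are equivalent:

(i) $\UU$ is sound;

(ii) for every strongly fully faithful $\ph$, the unit $A\to\ph^*\ph_!A$ is a weak equivalence at every $\UU$-cellular algebra $A$.
\end{thm}

\begin{proof}
Assume (ii). It suffices to show that $\UU^\Sg$ consists of h-cofibrations. Fix $u:X\to Y$ in $\UU$, an integer $k\geq1$, and $K\in\EE^{\Sg_k}$. For an arrow $v:V_0\to V_1$ of $\EE$, let $\Phi(v)$ be the domain of $K\otimes_{\Sg_k}v^{\square k}$.

Let $P$ be the following operad with colours $0,1,b$. Besides the identities, it has $P(0;1)=I$, and $P(c_1,\dots,c_k;b)=K$ for each sequence in $\{0,1\}^k$ other than $(1,\dots,1)$. All other components are initial. The group $\Sg_k$ acts through $K$, and precomposition with $P(0;1)$ is the identity of $K$. A $P$-algebra is then an arrow $v$ together with a map $\Phi(v)\to W$.

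Take maps $\Phi(u)\to W\to W'$, the second being a weak equivalence. They define a map of $P$-algebras $A\to A'$, and hence a map of enveloping operads $\ph:P_A\to P_{A'}$. For any arrow $w$, the map $\Phi(u)\to\Phi(u\sqcup w)$ is a coproduct inclusion, because $\sq$ distributes over coproducts. Hence $A\sqcup F_P(Z)\to A'\sqcup F_P(Z)$ is the identity in colours $0$ and $1$, and in colour $b$ it is the coproduct of $W\to W'$ with an identity. So $\ph$ is strongly fully faithful.

Attach the cell $u$ to $A$ in colour $0$, along the identity of $X$. The result is a $\UU$-cellular $P_A$-algebra. Its arrow is the second inclusion $u':Y\to Y\sqcup_XY$, and its value at $b$ is $W\sqcup_{\Phi(u)}\Phi(u')$. By (ii), the map
\[W\sqcup_{\Phi(u)}\Phi(u')\lra W'\sqcup_{\Phi(u)}\Phi(u')\]
is a weak equivalence. Thus $g:\Phi(u)\to\Phi(u')$ is an h-cofibration. For $k=1$ we have $g=K\otimes u$, and by \ref{simplicial} this settles the simplicial case.

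In the additive case, put $f=K\otimes_{\Sg_k}u^{\square k}$ and $f'=K\otimes_{\Sg_k}(u')^{\square k}$. The codiagonal is a retraction of $u'$, so $u'$ is the inclusion of a direct summand. The same is then true of $f'$, which is therefore an h-cofibration. The first inclusion $Y\to Y\sqcup_XY$ induces a map
\[s:K\otimes_{\Sg_k}Y^{\otimes k}\lra K\otimes_{\Sg_k}(Y\sqcup_XY)^{\otimes k}\]
with $sf=f'g$, and the codiagonal provides a retraction of $s$. So $f$ is a retract of the h-cofibration $f'g$.
\end{proof}

The operads in this proof need not be admissible. The next example shows that admissibility does not make up for the lack of a sound interval.

\subsection{Failure of rectification for admissible operads}
Let $\Bbbk=\mathbb{F}_2$ and $\Lambda=\Bbbk[d]/(d^2)$, with $d$ primitive. Let $\EE$ be the category of $\Lambda$-modules, with tensor product over $\Bbbk$ and symmetry
\[v\otimes w\longmapsto w\otimes v+dw\otimes dv.\]
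This symmetric monoidal category is taken from Venkatesh \cite{V}. It is a combinatorial monoidal model category \cite[2.2.12, 4.2.15]{Hov}. Its cofibrations are the injections, its fibrations are the surjections, and its weak equivalences are the maps inducing isomorphisms on $\ker d/\mathrm{im}\,d$. The map $0\to\Lambda$ generates the trivial cofibrations. All objects are fibrant and cofibrant, so $\EE$ is proper and h-monoidal. Weak equivalences are closed under filtered colimits, and $\Lambda\otimes N$ is acyclic for every $N$.

Write $S^2V=(V\otimes V)_{\Sg_2}$. Let $x$ generate $\Lambda$, and put $y=dx$. The symmetry sends $x\otimes x$ to $x\otimes x+y\otimes y$, so $y^2=0$ in $S^2\Lambda$. Thus $S^2$ takes the cofibration $y:\Bbbk\to\Lambda$ to the zero map.

Let $Q$ be the operad with colours $a,b$ whose nonzero components, besides the identities, are
\[Q(;a)=\Bbbk,\qquad Q(a,a;b)=Q(a;b)=Q(;b)=\Lambda.\]
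The group $\Sg_2$ acts trivially. Insertion of the constant of colour $a$ gives the identity $Q(a,a;b)\to Q(a;b)$, and multiplication by $d$ as the map $Q(a;b)\to Q(;b)$. A $Q$-algebra amounts to a map $e:\Bbbk\to V$ together with a map $N(e)\to W$, where $N(e)$ is the pushout of
\[\Lambda\overset{d}{\longleftarrow}\Lambda\otimes S^2\Bbbk\lra\Lambda\otimes S^2V.\]
Let $P\subset Q$ consist of the identities and $Q(;a)$. It is the free operad on one constant, and the inclusion $\ph$ is a weak equivalence. A $P$-algebra is a pair $(e,W)$, and $\ph_!(e,W)=(e,W\oplus N(e))$.

Both operads are admissible. Indeed, a free extension by $0\to\Lambda$, in either colour, only adds summands of the form $\Lambda\otimes N$, so \cite[Lemma 2.3]{SS} applies. For a free $P$-algebra, $e$ is an inclusion $\Bbbk\to\Bbbk\oplus X$, and
\[N(e)=\Lambda\oplus(\Lambda\otimes X)\oplus(\Lambda\otimes S^2X)\]
is acyclic. So $\ph$ is strongly fully faithful and is the identity on colours. However, the $P$-algebra $(y,0)$ is cofibrant, while
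\[N(y)=\Bbbk\oplus(\Lambda\otimes S^2\Lambda)\]
is not acyclic. Hence $(\ph_!,\ph^*)$ is not a Quillen equivalence.

\subsection{Failure of the converse without semi-admissibility}
Let $\EE=\Ch(\Bbbk)$, again with $\Bbbk=\mathbb{F}_2$. Let $K$ be the complex $\Bbbk\to\Bbbk[\Sg_2]\to\Bbbk$ in degrees $2,1,0$, given by the norm and the augmentation. Put $T(V)=K\otimes_{\Sg_2}V^{\otimes2}$. This is the total complex of
\[S^2V\lra V\otimes V\lra S^2V.\]
The sequence is exact except on the left, where its kernel is spanned by the squares of homogeneous elements. These squares span a subcomplex $V^{(1)}\subseteq T(V)$ with zero differential, and the inclusion is a quasi-isomorphism. Moreover $V^{(1)}$ is an additive functor of the graded vector space underlying $V$.

Let $P$ be the initial operad with colours $a,b$, and let $Q$ be obtained by adding $Q(a,a;b)=K$. A $Q$-algebra is a triple $(V,W,\theta)$ with $\theta:T(V)\to W$, and restriction along $\ph:P\to Q$ forgets $\theta$. Since $T(\Bbbk)$ is not acyclic, $\ph$ is not strongly fully faithful.

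Nevertheless $\ph^*$ is a homotopy equivalence, with inverse $(V,W)\mapsto(V,W,0)$. To see this, let $H$ be the cellular chain complex of the unit interval. As a graded space, $V\otimes H=V_0\oplus V_1\oplus V'$, where $V_0$ and $V_1$ are the two ends. Consider the subcomplex
\[N=T(V_0)\oplus T(V_1)\oplus(V')^{(1)}\subseteq T(V\otimes H).\]
The inclusions of $(V\otimes H)^{(1)}$ into $N$ and into $T(V\otimes H)$ are quasi-isomorphisms, so $N\to T(V\otimes H)$ is one too. Let $W\to W'$ be its pushout along $(\theta,0,0):N\to W$, and let $\theta':T(V\otimes H)\to W'$ be the induced map. The two ends of the cylinder give natural weak equivalences
\[(V,W,\theta)\lra(V\otimes H,W',\theta')\longleftarrow(V,W,0).\]
Thus condition (ii) of Theorem \ref{comparison} does not imply condition (i) for arbitrary operads, even though $\EE$ has a sound interval and $P$ is admissible.

\end{document}
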